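\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\K}{\mathbb K}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\gb}{\bar{\mathfrak g}}
\newcommand{\lf}{\mathfrak l}
\newcommand{\h}{\mathfrak h}
\newcommand{\kf}{\mathfrak k}
\newcommand{\n}{\mathfrak n}
\newcommand{\rf}{\mathfrak r}
\newcommand{\af}{\mathfrak a}
\newcommand{\cf}{\mathfrak c}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\p}{\partial}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Flag}{Flag}

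\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{cor}{Corollary}
\numberwithin{equation}{section}

\title{Realization and Rigidity in Extrinsic Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Doubrov, Machida and Morimoto attached complete invariants to the osculating maps of constant symbol into a homogeneous space $L/L^0\subset\Flag(V,\phi)$, and deduced rigidity from the vanishing of a cohomology group $H^1_+$. We study which invariants actually occur. For every symbol of finite type, with none of their three conditions assumed, we show that the framed germs are the points of a computable affine variety. For a complex bracket generating symbol in a graded Lie algebra there is only one other possibility: an element of rank one exists, and it produces geometries depending on an arbitrary function. This gives a necessary and sufficient condition for rigidity. For complex or split parabolic symbols the condition is exactly $H^1_+=0$, which settles their conjectures on non-rigidity. We determine all real simple graded Lie algebras for which this equivalence can fail. Finally, every cone defined by quadrics is the set of realizable classes in $H^1_+$ for some symbol with $L={\rm GL}(V)$. In particular, the converse of the rigidity theorem is false in general, even over $\C$.
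\end{abstract}

\noindent\emph{Key words:} extrinsic geometry; osculating map; structure function; finite type; Lie algebra cohomology; rigidity of rational homogeneous varieties

\section{Introduction}

The classification of figures in a homogeneous space has two halves. One has to find invariants which distinguish the figures, and then to decide which values of the invariants belong to some figure. The present paper is concerned with the second half.

For the osculating maps $\varphi\colon(M,\mathfrak f)\to L/L^0\subset\Flag(V,\phi)$ of constant symbol $(\g_-,\gr V,L)$, or equivalently for the corresponding involutive systems of linear differential equations, the first half was carried out by Doubrov, Machida and Morimoto~\cite{DMM}. Let $\gb$ be the relative prolongation of $\g_-$, and write
\[
N=\gr\lf/\gb,\qquad H^1_+=H^1_+(\g_-,N).
\]
Their main theorem assumes that $\lf$ is graded (condition (C0)) and that two invariant complements exist (conditions (C1) and (C2)). It attaches to $\varphi$ an extrinsic Cartan connection, whose structure function $\chi$ is a complete invariant governed by $H^1_+$. Its corollary is that the symbol is \emph{rigid}, that is, any two of its germs are equivalent, when $H^1_+=0$. In \cite[Section~7]{DMM} the invariants and the corollary are obtained under (C0) alone. Whether a non-zero $H^1_+$ gives rise to non-flat geometries is settled there only in examples, and is conjectured for two series \cite[Section~6.6]{DMM}.

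We describe our results in the order of the sections. The ground field $\K$ is $\R$ or $\C$, maps are smooth or holomorphic accordingly, and $L$ is finite dimensional.

In Section~\ref{s:frames} we recall the bundle of adapted frames, its structure group $H$ and its structure equations.

In Section~\ref{s:finite} we enlarge $N$ to the graded $\g_-$-module $\cN$ defined inductively by
\begin{equation}\label{e:N}
\cN_k=N_k\quad(k\le0),\qquad \cN_k=Z^1_k(\g_-,\cN)\quad(k\ge1),
\end{equation}
where $Z^1_k$ denotes the $1$-cocycles of degree $k$ and $\g_-$ acts on cocycles by evaluation. The symbol is said to be \emph{of finite type} if $\dim\cN<\infty$. A subscript $+$ denotes the part of positive degree. We fix a graded complement $\cW$ to $N_+$ in $\cN_+$; no invariance is required of it.

\begin{main}\label{A}
Consider any symbol, without assuming {\rm (C0)}, {\rm (C1)} or {\rm (C2)}.
\begin{enumerate}\itemsep=0pt
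\item[$(1)$] If it is of finite type, all its geometries are analytic. There is an algebraic subset $\cY\subset\cN_+$, obtained from the structure constants in finitely many steps, whose points correspond bijectively to the equivalence classes of germs with an adapted frame. The equivalence classes of germs are the orbits of $H$ on $\cY$.
\item[$(2)$] If $H^1_+=0$, the symbol is of finite type and rigid.
\item[$(3)$] A symbol of finite type satisfying {\rm (C0)} is rigid if and only if $\cY\cap\cW=\{0\}$.
\end{enumerate}
\end{main}

Section~\ref{s:char} treats the symbols of infinite type. We extend covectors on $\g_{-1}$ by zero to $\g_-$. An element $u\in\lf_0\setminus\gb_0$ has \emph{rank one} if
\[
[u,\ker\xi]\subset\g_-\qquad\text{for some}\quad 0\ne\xi\in\g_{-1}^*,
\]
and $\xi$ is then called \emph{characteristic}. A symbol has \emph{functional moduli} if no family of germs depending smoothly on finitely many parameters represents all its equivalence classes.

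\begin{main}\label{B}
Assume {\rm (C0)}. If there is an element of rank one, the symbol is of infinite type and has functional moduli. If there is none, $\K=\C$, and $\g_{-1}$ generates $\g_-$, then the symbol is of finite type.
\end{main}

\begin{cor}[rigidity criterion]
Let $\K=\C$, let $\g_{-1}$ generate $\g_-$, and assume {\rm (C0)}. The symbol is rigid if and only if there is no element of rank one and $\cY\cap\cW=\{0\}$.
\end{cor}

In Section~\ref{s:par} we turn to \emph{parabolic symbols}. Here (C0) holds, $\g_-$ is the negative part of a graded semisimple subalgebra $\g\subset\lf$, and $\lf$ is graded by the grading element of $\g$. As usual, $\g_{-1}$ generates $\g_-$ and $\g_0$ contains no non-zero ideal of $\g$. Call a complex simple graded Lie algebra \emph{special} if its flag variety is a projective space $(A_l,\{\alpha_1\})$, a quadric, a contact projective space $(C_l,\{\alpha_1\})$, or a Lagrange contact space $(A_l,\{\alpha_1,\alpha_l\})$.

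\begin{main}\label{C}
\begin{enumerate}\itemsep=0pt
\item[$(1)$] Let $\K=\C$, or let $\g$ be real split. A parabolic symbol is rigid if and only if $H^1_+=0$. Otherwise it has functional moduli.
\item[$(2)$] Let $\g$ be a real simple graded Lie algebra. The conclusion of $(1)$ holds for all parabolic symbols built on $\g$, unless $\g$ is
\begin{enumerate}\itemsep=0pt
\item[$(a)$] $\su(p+1,q+1)$, $p+q\ge1$, with its contact grading, or
\item[$(b)$] a special complex Lie algebra of rank at least $2$, regarded as real.
\end{enumerate}
\item[$(3)$] Every $\g$ in $(a)$ and $(b)$ has a rigid parabolic symbol with $H^1_+\ne0$. In case $(a)$ with $p+q\ge2$ one can take $L={\rm GL}(V)$ with $V$ an irreducible $\g$-module.
\end{enumerate}
\end{main}

It is shown in \cite[Section~6.6]{DMM} that $H^1_+\neq0$ for the adjoint variety of $\mathfrak{sp}(2n,\R)$, and for $\sll(l+1,\R)$ with the contact grading acting on $V_\rho$. By part (1) both series are non-rigid, as was expected there.

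In Section~\ref{s:cones} we show that the non-linear condition in the corollary cannot be dispensed with, even for linear differential equations on trivially filtered manifolds.

\begin{main}\label{D}
Let $\kappa\colon B\times B\to B'$ be a symmetric bilinear map of finite-dimensional vector spaces over $\K$. There is a symbol satisfying {\rm (C0)}, {\rm (C1)} and {\rm (C2)}, with $L={\rm GL}(V)$ and $L/L^0$ a Grassmannian, such that $H^1_+=H^1_1\cong B$ and the classes realized by $\chi_1$ are exactly the solutions of $\kappa(b,b)=0$. It is rigid if and only if $b=0$ is the only solution.
\end{main}

Two situations are not covered by our criterion: symbols of infinite type which are not bracket generating, and real symbols whose complex characteristics exist but are all non-real. In particular, we do not decide rigidity for every individual $L$ in cases $(a)$ and $(b)$.

We end with the relation to earlier work. Cohomological rigidity theorems go back to Se-ashi~\cite{Se}, Hwang--Yamaguchi~\cite{HY} and Landsberg--Robles~\cite{LR}. Landsberg \cite[Section~10]{La} asked whether non-vanishing of the cohomology implies flexibility, and Theorem~\ref{C} answers this for geometries of constant symbol. Non-flat geometries were known for particular symbols; see \cite{DMM,LR} and, for the adjoint representation of $\sll(3)$, the classification of the homogeneous ones by Doubrov--Morimoto~\cite{DM}. Robles~\cite{Ro} proved an analogous converse for cominuscule Schubert varieties. In intrinsic geometry, Kruglikov--The~\cite{KT} built curved models from Kostant's cocycles.

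Rank one criteria for finite type are classical for Lie algebras; see Guillemin--Quillen--Sternberg~\cite{GQS}, Tanaka~\cite{Ta}, Doubrov--Radko~\cite{DR} and Kruglikov~\cite{Kr}. Our Lemma~\ref{l:tanaka} is a module version of Tanaka's reduction. Linear equations of weighted finite type were prolonged by Neusser~\cite{Ne}. The proof of Theorem~\ref{A} follows Cartan's way of realizing structure equations (see~\cite{Br}). The geometries of Section~\ref{s:char} are analogues of Riemann's simple waves, and Theorem~\ref{D} is in the spirit of Vakil's Murphy's law~\cite{Va}.

\section{Adapted frames and structure functions}\label{s:frames}

\subsection{Geometries of constant symbol}

We split the filtration of $\lf$ as $\lf^p=\bigoplus_{i\ge p}\lf_i$ and so identify $\lf$ with $\gr\lf$ as a vector space. The bracket of $\gr\lf$ is written $[\,,\,]_{\gr}$. Under (C0) the splitting is chosen so that the two brackets agree. As is implicit in \cite[Section~5]{DMM}, we understand (C0) to include $L^0=L_0\exp\lf^1$, where $L_0$ preserves the grading.

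A symbol is given by a graded subalgebra $\g_-\subset\gr_-\lf$. Its relative prolongation $\gb$ is the largest graded subalgebra of $\gr\lf$ with negative part $\g_-$. By maximality,
\begin{equation}\label{e:H0}
\text{no non-zero element of $N_k$, $k\ge0$, is annihilated by $\g_-$.}
\end{equation}

An osculating map with this symbol is an immersion which induces the filtration of its source. Hence we may define a \emph{geometry} to be a submanifold $M\subset L/L^0$ such that over each $x\in M$ there is $z\in L$ with
\[
\gr\big(z^{-1}T_xM\big)=\g_-.
\]
Such a $z$ is an \emph{adapted frame}. The adapted frames form a principal bundle $Q\subset L$ over $M$, denoted $Q(0)$ in~\cite{DMM}. Its structure group is the stabilizer $H$ of $\g_-$ in $L^0$, with Lie algebra $\h=\gb_0\oplus\lf^1$. Germs have a base point, and equivalence means equivalence under $L$.

Under (C0) the orbit of the origin $o$ under $\exp\g_-$ is a geometry, the \emph{model}. Its germ at $o$ is preserved by $\bar G^0=(H\cap L_0)\exp\gb_+$. A geometry locally equivalent to the model is called \emph{flat}. In this case rigidity means that all geometries are flat.

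\subsection{Structure equations}

Choose a graded complement $\n$ to $\gb$ and identify it with $N$. Put $\kf=\g_-\oplus\h$, and denote by the subscripts $I$, $II$ the components in $\lf=\kf\oplus\n_{\le0}$. Let $\omega$ be the Maurer--Cartan form restricted to $Q$. The space $\omega(T_zQ)$ contains $\h$ and has associated graded space $\kf$. Therefore $\omega_I$ is an absolute parallelism, and
\[
\omega_{II}=\chi\,\omega_I,\qquad \chi\colon Q\to C:=\Hom(\g_-,N_{\le0})_+,
\]
where $\chi$ is extended by zero on $\h$. For $A\in\kf$ let $D_A$ be the vector field with $\omega(D_A)=\hat A:=A+\chi(A)$. The two components of the Maurer--Cartan equation are
\begin{gather}
[D_A,D_B]=D_{[\hat A,\hat B]_I},\label{e:I}\\
D_A\chi(B)-D_B\chi(A)+[\hat A,\hat B]_{II}-\chi\big([\hat A,\hat B]_I\big)=0.\label{e:II}
\end{gather}

\subsection{Sections and reductions}

In this subsection we assume (C0). For a local section $z\colon M\to Q$ write
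\[
z^*\omega=\theta+\eta\circ\theta,\qquad \eta=\sum_{k\ge1}\eta_k\colon M\to\Hom(\g_-,\gb_{\ge0}\oplus\n)_+,
\]
where $\theta$ is the $\g_-$-component. Note that $\eta_1\equiv\chi_1\circ z$ modulo $\gb$. If $d_X$ is the vector field on $M$ with $\theta(d_X)=X$, the Maurer--Cartan equation reads
\begin{equation}\label{e:eta}
d_X\eta(Y)-d_Y\eta(X)+\p\eta(X,Y)+[\eta X,\eta Y]=\tau+\eta(\tau).
\end{equation}
Here $\tau=\tau(X,Y)$ is the $\g_-$-component of $[X+\eta X,Y+\eta Y]-[X,Y]$; as a cochain it has positive degree. The following is the reduction procedure of~\cite{DMM} in the form that we need.

\begin{lem}\label{l:red}
Let $\lf'\supset\gb$ be a graded subalgebra of $\lf$, and let $\eta_j$ be $\lf'$-valued for $j<k$.
\begin{enumerate}\itemsep=0pt
\item[$(1)$] The cochain $\eta_k$ is a cocycle modulo $\lf'$. Replacing $z$ by $z\exp A$, where $A\colon M\to\lf_k$, preserves $\eta_j$ for $j<k$ and adds $\p A$ to $\eta_k$ modulo $\g_-$.
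\item[$(2)$] If the class of $\eta_k$ vanishes identically and $H^1_j(\g_-,\lf/\lf')=0$ for $j>k$, such replacements make $z^*\omega$ take values in $\lf'$. If moreover $\lf'=\gb$, then $M$ is flat.
\end{enumerate}
\end{lem}

\begin{proof}
In degree $k$, all terms of \eqref{e:eta} other than $\p\eta_k$ lie in $\lf'$. For $X\in\g_p$, the replacement changes $z^*\omega(d_X)$ by $[X,A]$ modulo $\lf^{k+p+1}$. This proves (1), and (2) follows by iteration. If $z^*\omega$ is $\gb$-valued, then $z$ stays in a left coset of the connected subgroup with Lie algebra $\gb$, so $M$ is flat.
\end{proof}

\section{Symbols of finite type}\label{s:finite}

In this section (C0) is assumed only where this is stated.

\subsection{The module of derived invariants}

A \emph{word} is an expression $f=X_1\cdots X_j\,c$ with $X_i\in\g_-$ and $c\in C^*$ homogeneous, regarded as an element of $T(\g_-)\otimes C^*$. If $c\in C_i^*$, its \emph{weight} is $i-\sum\deg X_a$. On every geometry it defines the function $D_{X_1}\cdots D_{X_j}\langle c,\chi\rangle$, which we denote also by $f$.

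Let $\cM$ be the quotient of $T(\g_-)\otimes C^*$ by the left submodule generated by the elements
\begin{equation}\label{e:rel1}
(XY-YX-[X,Y]_{\gr})f
\end{equation}
and by the components of
\begin{equation}\label{e:rel2}
X\chi(Y)-Y\chi(X)+(\p\chi)(X,Y).
\end{equation}
In \eqref{e:rel2} the components of $\chi$ are regarded as elements of $C^*$, and the first two terms are words. Thus $\cM=\bigoplus_{k\ge1}\cM_k$ is a finitely generated $U(\g_-)$-module, graded by weight.

\begin{lem}\label{l:dual}
We have $\cM_k^*\cong\cN_k$ for $k\ge1$. Moreover $N\subset\cN$, with equality if and only if $H^1_+=0$.
\end{lem}

\begin{proof}
Argue by induction on $k$. Let $\delta$ be a linear form on the words of weight $k$ which kills the left multiples of the relations of smaller weight. For $X\in\g_p$ put
\begin{equation}\label{e:act}
X\cdot\delta=\begin{cases}\delta\big(\chi(X)_{k+p}\big)\in N_{k+p},& k+p\le0,\\ -\delta\circ X\in\cM^*_{k+p},&k+p\ge1.\end{cases}
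\end{equation}
This identifies such forms with the cochains in $\Hom(\g_-,\cN)_k$. Let $Y\in\g_q$ and $d=k+p+q$. If $d\ge1$, then $X\cdot(Y\cdot\delta)=\delta\circ YX$, so the cocycle identity on $X,Y$ says that $\delta$ kills \eqref{e:rel1}. If $d\le0$, then
\[
X\cdot(Y\cdot\delta)=\delta\big([X,\chi(Y)]_{\gr}-Y\chi(X)\big)_d,
\]
where only the first term is present for $k+q\le0$ and only the second for $k+q\ge1$. So the cocycle identity says that $\delta$ kills \eqref{e:rel2}. Hence $\cM_k^*=Z^1_k(\g_-,\cN)$.

By \eqref{e:H0}, $\p$ embeds $N_k$ in $\cN_k$. If $\cN_j=N_j$ for $j<k$, then $\cN_k/N_k=H^1_k(\g_-,N)$.
\end{proof}

Choose words $s_1,s_2,\dots$ whose classes form a basis of $\cM$. On each geometry they define a map $s\colon Q\to\prod_{k\ge1}\cN_k$. The weight of a monomial in words is the sum of the weights of its factors. A polynomial is called \emph{universal} if it depends only on the symbol and the choices made, and not on the geometry.

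\begin{lem}\label{l:univ}
Let $f$ be a word of weight $k$ and $A\in\kf_p$. On every geometry, $f$ and $D_Af$ are universal polynomials in the $s_i$, of weights at most $k$ and $k-p$ respectively.
\end{lem}

\begin{proof}
For homogeneous $A,B\in\kf$, the component of degree $d$ of $[\hat A,\hat B]$ is a polynomial in $\chi$ of weight at most $d-\deg A-\deg B$. It equals $[A,B]_{\gr}$ when this number is zero.

We first show that $D_Af$ is a universal polynomial in words, of weight at most $k-p$. This is clear for $p<0$. For $p\ge0$ it follows by induction on the length of $f$ from
\begin{equation}\label{e:vert}
D_A\chi(X)=\chi\big([A,\hat X]_I\big)-[A,\hat X]_{II},\qquad D_AD_Xg=D_XD_Ag+D_{[A,\hat X]_I}g,
\end{equation}
which are special cases of \eqref{e:II} and \eqref{e:I}.

Call a polynomial of weight at most $k$ \emph{reducible} if it involves only words of weight less than $k$. By \eqref{e:II}, each component of \eqref{e:rel2} of weight $k$ is equal, as a function, to a universal reducible polynomial. The same holds for \eqref{e:rel1} by \eqref{e:I} and the preceding paragraph. Indeed, the coefficients of $[\hat X,\hat Y]_I$ involve only components of $\chi(X)$ and $\chi(Y)$, whose weights are at most $\max(|\deg X|,|\deg Y|)<k$. Applying $D_X$, $X\in\g_-$, raises the weight and preserves reducibility. Thus every combination of words which vanishes in $\cM_k$ equals a universal reducible polynomial. The lemma follows by induction on $k$.
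\end{proof}

\begin{lem}\label{l:move}
Let $A\in\lf^k$, $k\ge1$, and let $\bar A$ be its class in $N_k$. Replacing a frame $z$ by $z\exp A$ preserves the components of $s$ of weight less than $k$, and adds $\bar A$ to the component of weight $k$.
\end{lem}

\begin{proof}
The flow of $D_A$ is right translation by $\exp tA$. By Lemma~\ref{l:univ}, $D_A$ kills the words of weight less than $k$. We show by induction on $k$ that $D_Af=\langle\bar A,f\rangle$ for $f$ of weight $k$. Let $X\in\g_p$. If $k+p\le0$, then \eqref{e:vert} gives $D_A\chi(X)_{k+p}=X\cdot\bar A$, in agreement with \eqref{e:act}. If $f=Xg$, it gives
\[
D_Af=D_{[A,\hat X]}\,g=\langle-X\cdot\bar A,g\rangle=\langle\bar A,Xg\rangle.\qedhere
\]
\end{proof}

\begin{lem}\label{l:flat}
Assume {\rm (C0)}. On the model $s(e)=0$. At any adapted frame of a flat geometry, either $s=0$ or the lowest non-zero component of $s$ lies in $N$. In particular, $\chi_1$ is a coboundary.
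\end{lem}

\begin{proof}
On the model, $\chi$ vanishes along $\exp\g_-\subset Q$, and the $D_X$, $X\in\g_-$, are tangent to this subgroup. So $s(e)=0$. Any frame over $o$ has the form $b\exp A$ with $b\in\bar G^0$ and $A\in\n_+$. As $b$ is a symmetry of the germ, $s(b\exp A)=s(\exp A)$, and Lemma~\ref{l:move} applies. The component of $s$ of weight one is $\chi_1$.
\end{proof}

\subsection{The variety of invariants}

Suppose that the symbol is of finite type, so that $s_1,\dots,s_m$ are linear coordinates on $\cN_+$. Lemma~\ref{l:univ} provides a polynomial map $\chi(s)$ and polynomial vector fields $P_A$ on $\cN_+$, linear in $A\in\kf$, such that $\chi=\chi(s)$ and $D_As=P_A(s)$ on every geometry. On $L\times\cN_+$, with $TL$ trivialized by left translations, consider the pointwise independent vector fields
\[
\Xi_A=\big(\hat A(s),P_A(s)\big),\qquad \hat A(s)=A+\chi(s)A,
\]
for $A$ in a basis of $\kf$. Let $\mathcal J\subset\K[s]$ be the smallest ideal which is stable under the derivations $P_A$ and contains
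\begin{enumerate}\itemsep=0pt
\item[$(i)$] the components of $[\Xi_A,\Xi_B]-\Xi_{[\hat A,\hat B]_I}$,
\item[$(ii)$] the polynomials $s_i-P_{X_1}\cdots P_{X_j}\langle c,\chi(s)\rangle$, where $X_1\cdots X_j\,c$ is the word $s_i$.
\end{enumerate}
Since $\K[s]$ is Noetherian, $\mathcal J$ is reached after finitely many differentiations. We define $\cY\subset\cN_+$ to be its zero set.

We use Nagano's theorem~\cite{Na}: for a Lie algebra of analytic vector fields, through each point there passes an analytic submanifold whose tangent spaces are the spaces of values of these fields.

\begin{proof}[Proof of Theorem~$\ref{A}$]
(1) For a geometry, the graph of $s\colon Q\to\cN_+$ is tangent to the $\Xi_A$, which restrict there to the $D_A$. By \eqref{e:I} and the definition of $s_i$, the polynomials $(i)$, $(ii)$ vanish on it, and hence so does $\mathcal J$. Thus $s(Q)\subset\cY$. Near any of its points the graph is swept out by the flows of the analytic fields $\Xi_A$. Therefore $M$ is analytic, and its germ is determined by the pair $(z,s(z))$. Since $s$ is invariant under $L$, two framed germs are equivalent exactly when they have the same value of $s$.

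Conversely, let $s^0\in\cY$. By $(i)$ and the stability of $\mathcal J$, each iterated bracket of the $\Xi_A$ is a polynomial combination of them modulo a field with components in $\mathcal J$. So the Lie algebra which they generate has rank $\dim\kf$ at $(e,s^0)$. Nagano's theorem gives a germ of a submanifold of that dimension tangent to all $\Xi_A$. The elements of $\mathcal J$ vanish on it, because they do so to infinite order at $(e,s^0)$. It projects isomorphically onto a germ $Q'\subset L$ with tangent spaces $\{\hat A(s):A\in\kf\}$. These meet $\lf^0$ in $\h$ and have associated graded space $\kf$. Hence $Q'$ projects with constant rank onto a geometry, and is open in its bundle of adapted frames. The structure function is $\chi(s)$, and by $(ii)$ the invariants at $e$ equal $s^0$. Finally, $H$ acts on framed germs by changing the frame, and its orbits are the germs.

(2) By Lemma~\ref{l:dual}, $\cN=N$, so the symbol is of finite type. Applying Lemma~\ref{l:move} for $k=1,2,\dots$, we find over any point of any geometry a frame with $s=0$. By (1), all germs are equivalent.

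(3) In the same way, over any point there is a frame with $s\in\cY\cap\cW$. If this set is $\{0\}$, the symbol is rigid. A non-zero point of it is realized by (1), and the corresponding germ is not flat by Lemma~\ref{l:flat}.
\end{proof}

\section{Characteristics and functional moduli}\label{s:char}

From now on (C0) is assumed.

\subsection{Existence of characteristics}

\begin{lem}\label{l:tanaka}
If $\cM$ is a finitely generated graded $U(\g_-)$-module of infinite dimension, then $\cM/[\g_-,\g_-]\cM$ has infinite dimension.
\end{lem}

\begin{proof}
If $\g_-$ is not abelian, choose homogeneous $X,Y$ such that $Z=[X,Y]$ is central and non-zero. Suppose that $\dim\cM/Z\cM<\infty$. By the graded Nakayama lemma, $\cM$ is finitely generated over $\K[Z]$, and its rank is positive since $\dim\cM=\infty$. Then $\cM/(Z-1)\cM$ is a non-zero finite-dimensional space on which $[X,Y]=1$. Taking the trace gives a contradiction. So $\cM/Z\cM$ has infinite dimension, and we conclude by induction, passing to $\g_-/\K Z$.
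\end{proof}

\begin{prop}\label{p:char}
Let $\K=\C$ and let $\g_{-1}$ generate $\g_-$. A symbol of infinite type has an element of rank one.
\end{prop}

\begin{proof}
By Lemmas~\ref{l:dual} and~\ref{l:tanaka}, $\cM/[\g_-,\g_-]\cM$ is a finitely generated module of infinite dimension over the polynomial ring $S(\g_{-1})$. Its support therefore contains a point $\xi\ne0$, and $\cM$ has a one-dimensional quotient on which $\g_-$ acts by $\xi$. The images of the generators $C^*$ define a non-zero element $c\in C$, and \eqref{e:rel2} becomes
\[
\xi\wedge c+\p c=0.
\]
Let $c_k$ be the highest non-zero component of $c$. In degree $k+1$ we get $\xi\wedge c_k=0$, so $c_k=\xi\otimes u$ with $0\ne u\in N_{k-1}$. But $k\ge1$ and $c$ takes values in $N_{\le0}$. Hence $k=1$ and $c=\xi\otimes u$. Now $\p c=0$ says that $\ker\xi$ annihilates $u$. Any representative of $u$ in $\lf_0$ has rank one.
\end{proof}

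\subsection{Simple waves}

\begin{lem}\label{l:curves}
Let $X\in\g_{-1}$ and $u\in\lf_0\setminus\gb_0$. For a polynomial $f$ define $a_f(t)\in L$ by
\[
a_f^{-1}\dot a_f=X+f(t)u,\qquad a_f(0)=e.
\]
Suppose that for every $f$ the germ of the curve $a_f$ consists of adapted frames of some geometry. Then the symbol is of infinite type and has functional moduli.
\end{lem}

\begin{proof}
Choose $\n$ containing $u$. Then $a_f$ is an integral curve of $D_X$ along which $\chi(X)=f(t)u$. Thus
\[
\big(D_X^{\,j}\chi(X)\big)(e)=f^{(j)}(0)\,u,\qquad j\ge0.
\]
We obtain an infinite sequence of scalar invariants, any finite number of which take arbitrary values. They cannot all be polynomials in finitely many $s_i$, so the type is infinite. The adapted frames over the base points of a finite-dimensional family of germs form a finite-dimensional manifold. By Sard's theorem, the first $j$ invariants do not map it onto $\K^j$ when $j$ is large.
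\end{proof}

\begin{proof}[Proof of Theorem~$\ref{B}$]
The second assertion is Proposition~\ref{p:char}. For the first, let $u$ have rank one with characteristic $\xi$, and choose $X\in\g_{-1}$ with $\xi(X)=1$. The kernel of $\xi$ is an ideal of $\g_-$. For $k\in\exp\ker\xi$ put $z(t,k)=a_f(t)k$. Then
\[
z^{-1}dz=\Ad\big(k^{-1}\big)\big(X+f(t)u\big)\,dt+k^{-1}dk.
\]
Since $[\ker\xi,u]\subset\g_-$, we have $\Ad(k^{-1})u\in u+\g_-$. So this form takes values in $\g_-\oplus\K u$, and its $\g_-$-component is a coframe near $(0,e)$. Hence $(t,k)\mapsto z(t,k)o$ parametrizes a submanifold $M$ with $z^{-1}TM=\g_-$ modulo $\lf^0$. It is a geometry with adapted frames $z(t,k)$, and Lemma~\ref{l:curves} applies.
\end{proof}

\section{Extrinsic parabolic geometries}\label{s:par}

\subsection{Cohomology groups}

Consider a parabolic symbol, with grading element $E\in\g$. On the $\g$-module $\gb/\g$ the element $E$ has non-negative eigenvalues and trace zero. So it acts as zero, and the module is trivial. Thus $\gb=\g\oplus\mathfrak z$, where $\mathfrak z$ is the centralizer of $\g$ in $\lf$, and $N$ has no trivial summand. We take the complement $\n$ to be $\g$-invariant.

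Let $\g$ be complex, and let $\Sigma$ be the set of simple roots of degree one. For $\alpha\in\Sigma$ let $\xi_\alpha\in\g_{-1}^*$ be the weight vector dual to the root space $\g_{-\alpha}$. Let $U$ be irreducible of lowest weight $-\lambda$, and let $u_w\ne0$ be a vector of weight $-w\lambda$ for $w$ in the Weyl group. We use the following results.
\begin{enumerate}\itemsep=0pt
\item[(K1)] \cite{Ko} The group $H^1(\g_-,U)$ is a sum of irreducible $\g_0$-modules indexed by $\alpha\in\Sigma$. Their lowest weight vectors are the classes of the cocycles $\xi_\alpha\otimes u_{\sigma_\alpha}$, of degree $1-\lambda(E)+\langle\lambda,\alpha^\vee\rangle$.
\item[(K2)] \cite{Ko} For orthogonal $\alpha,\beta\in\Sigma$, the cochain $\xi_\alpha\wedge\xi_\beta\otimes u_{\sigma_\alpha\sigma_\beta}$ represents a non-zero class in $H^2(\g_-,U)$.
\item[(K3)] \cite[Propositions~6.6 and~6.7]{DMM} If $\g$ is simple, $U$ is non-trivial and the degree in (K1) is at least $1$, then $\g$ is special. Except for $(A_l,\{\alpha_1\})$, this degree is at least $1$ exactly when $\lambda$ is a multiple of the fundamental weight of $\alpha$, and it then equals $1$.
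\end{enumerate}

\subsection{Non-vanishing of cohomology and flexibility}

\begin{proof}[Proof of Theorem~$\ref{C}(1)$ and $(2)$]
By Theorem~\ref{A}(2) it suffices to show that $H^1_+\ne0$ implies functional moduli.

Let $\g$ be complex or split. By (K1) there is a cocycle $\xi_\alpha\otimes v$ with $0\ne v\in N_j$ and $j\ge0$. The cocycle identity says that $\ker\xi_\alpha$ annihilates $v$. Take $X\in\g_{-1}$ with $\xi_\alpha(X)=1$. As $\ker\xi_\alpha$ is an ideal, it annihilates every $X^iv$. By \eqref{e:H0} the vectors $Xv,\dots,X^jv$ are successively non-zero. So $X^jv\in N_0$ is represented by an element of rank one, and Theorem~\ref{B} proves (1).

Next let $\g$ be real with $\g^\C$ simple. Then $\g^\C$ is special by (K3). For fixed $\xi$ the condition on $u$ is linear. So it suffices to find a real covector which is characteristic for the complexified symbol. The set of complex characteristics is invariant under the connected group $G_0^\C$ with Lie algebra $\g_0^\C$, and contains some $\xi_\alpha$.
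\begin{itemize}\itemsep=0pt
\item For projective and contact projective spaces, $G_0^\C$ is transitive on the non-zero covectors.
\item For a Lagrange contact space, $(\g_{-1}^\C)^*$ is the sum of two inequivalent irreducible modules, and $G_0^\C$ is transitive on the non-zero vectors of each. Outside case $(a)$ the real form is $\sll(l+1,\R)$, and both summands are defined over $\R$.
\item For a quadric, (K3) shows that $N^\C$ contains the quotient of some $S^k\C^{n+2}$, $k\ge1$, by the multiples of the invariant quadric. For $v\ne0$ of degree zero in $\C^{n+2}$ we have $Xv=\xi_v(X)e_-$, where $e_-$ spans the part of degree $-1$, and every non-zero covector is some $\xi_v$. The class of $v^k$ is non-zero, has degree zero, and is annihilated by $\ker\xi_v$. So all non-zero covectors are characteristic.
\end{itemize}

It remains to treat a complex simple Lie algebra regarded as real. The summands of $N^\C$ then have the form $U_1\otimes U_2$, with first cohomology $H^1(U_1)\otimes H^0(U_2)\oplus H^0(U_1)\otimes H^1(U_2)$. For non-trivial $U_i$ the degree of $H^0(U_i)$ is negative, and for trivial $U_i$ the degree of $H^1(U_i)$ is $1$. So if $\g$ is not special, (K3) gives $H^1_+=0$ and there is nothing to prove.

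Finally let $\g=\sll(2,\C)$, and let $X,X'$ be a real basis of $\g_{-1}$. The elements $X$ and $2E$ belong to a real $\sll_2$-triple, whose weights on $\lf$ are even. Hence $\ad X\colon\lf_0\to\lf_{-1}$ is onto, and $N\ne0$ implies that there is $u\in\lf_0\setminus\gb_0$. Choose a linear map $\Lambda\colon\lf_0\to\lf_0$ with $[X,\Lambda A]=[X',A]$. For an $\lf_0$-valued function $A(t,t')$, the form
\[
(X+A)\,dt+(X'+\Lambda A)\,dt'
\]
satisfies the Maurer--Cartan equation if and only if $\p_{t'}A=\Lambda\,\p_tA+[A,\Lambda A]$. The Cauchy--Kovalevskaya theorem gives a solution with $A(t,0)=f(t)u$ for any polynomial $f$. Integrating the form, we get a geometry as required in Lemma~\ref{l:curves}.
\end{proof}

\subsection{A quadratic obstruction}

\begin{prop}\label{p:quad}
Consider a real parabolic symbol, and let $\alpha,\beta\in\Sigma$ be orthogonal simple roots of $\g^\C$. Suppose that the following hold.
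\begin{enumerate}\itemsep=0pt
\item[$(i)$] Exactly two irreducible summands of $N^\C$ have non-zero $H^1_+$. They are inequivalent conjugate modules $U$, $\bar U$, and their groups $H^1_+$ are the components indexed by $\alpha$ and $\beta$ respectively, both of degree $1$.
\item[$(ii)$] Their lowest weights $-\lambda$, $-\mu$ satisfy $\lambda\perp\beta$ and $\mu\perp\alpha$.
\item[$(iii)$] The bracket $U\otimes\bar U\to N^\C$ is non-zero on the Cartan product $T$, and $T$ occurs neither in $U\otimes U$ nor in $\bar U\otimes\bar U$.
\end{enumerate}
Then the symbol is rigid.
\end{prop}

\begin{proof}
By Lemma~\ref{l:red}(1) we can choose a section with $\eta_1\equiv h+\bar h$ modulo $\gb$, where $h$ is a $U$-valued cocycle. Take an equivariant map $\pi\colon\lf^\C\to T$ which kills $\gb$ but not $[U,\bar U]$. It kills $[U,U]$ and $[\bar U,\bar U]$. It also kills the isotypic components of $U$ and $\bar U$, which are stable under $\gb=\g\oplus\mathfrak z$. In particular $\pi\eta_1=0$. Applying $\pi$ to \eqref{e:eta} in degree $2$, we get
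\[
\p(\pi\eta_2)(X,Y)+\pi\big([hX,\bar hY]-[hY,\bar hX]\big)=0.
\]
So at every point the classes of $h$ and $\bar h$ have zero product under the cup product
\[
H^1_1(\g_-^\C,U)\times H^1_1(\g_-^\C,\bar U)\to H^2(\g_-^\C,T).
\]
The pairs of lines with zero product form a closed $G_0^\C$-invariant subset of a product of two projective spaces. If it were non-empty, Borel's fixed point theorem would show that it contains the pair of lowest weight lines. But by $(ii)$ the tensor product of the two vectors appearing in (K1) has the extreme weight $-\sigma_\alpha\sigma_\beta(\lambda+\mu)$, so it has non-zero image in $T$. By (K2) the product of the two lowest weight classes is non-zero. Hence the subset is empty, and the class of $h$ vanishes identically. Lemma~\ref{l:red}(2) shows that the geometry is flat.
\end{proof}

Below we use algebras $\lf=\g\ltimes\rf$, where $\rf$ is nilpotent, has no trivial $\g$-summand, and is graded by integer eigenvalues of $E$. Such an $\lf$ has trivial centre. It defines a parabolic symbol with $V=\lf$ and $L$ the adjoint algebraic group, and we have $\gb=\g$ and $\n=\rf$.

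\begin{proof}[Proof of Theorem~$\ref{C}(3)$, except for $\su(2,1)$]
In case $(b)$, let $U$ be the adjoint representation of one factor of $\g^\C$ in the projective case, and the standard representation of that factor otherwise. By (K1), $H^1_+(\g_-^\C,U)$ is a single component of degree $1$, while $H^1_+(\g_-^\C,U\otimes\bar U)=0$. Let
\[
\rf^\C=U\oplus\bar U\oplus(U\otimes\bar U),
\]
with the only non-zero brackets $[u,\bar v]=u\otimes\bar v$. Its real structure exchanges $U$ and $\bar U$ and sends $u\otimes\bar v$ to $-v\otimes\bar u$. Proposition~\ref{p:quad} applies to $\g\ltimes\rf$.

In case $(a)$ put $m=p+q+2\ge4$. Let $x_1,\dots,x_m$ be a weight basis of $\C^m$ and $y_1,\dots,y_m$ the dual basis, and put
\[
R=\C[x,y]\big/\big(\textstyle\sum x_iy_i\big)=\bigoplus R_{a,b}.
\]
The module $R_{a,b}$ is irreducible of highest weight $(a,0,\dots,0,-b)$. We identify it with the space of polynomials of bidegree $(a,b)$ killed by $\sum\p_{x_i}\p_{y_i}$. Let $V$ be $R_{2,1}$ regarded as a real module, and let $L={\rm GL}(V)$. Then $V^\C=R_{2,1}\oplus R_{1,2}$, and $V$ is irreducible because these two summands are inequivalent.

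By (K3), the non-trivial modules with $H^1_+\ne0$ are the $S^k\C^m$, $k\ge1$, and their duals. By Pieri's rule, $S^k\C^m$ occurs in $\Hom(V_\mu,V_\nu)$ at most once, and only if for some integer $c$
\[
\nu_1+c\ge\mu_1\ge\nu_2+c\ge\mu_2\ge\nu_3+c\ge\cdots,\qquad k=\textstyle\sum(\nu_i+c-\mu_i).
\]
For our two highest weights $\nu_2=\mu_2=\nu_3=0$, so $c=0$. The only possibility in $\gl(V)^\C$ is therefore $U=S^2\C^m\subset\Hom(R_{1,2},R_{2,1})$, together with its dual $\bar U\subset\Hom(R_{2,1},R_{1,2})$.

The operators $x_1\p_{y_1}$ and $y_m\p_{x_m}$, followed by projection to $R$, are highest weight vectors $u\in U$ and $u'\in\bar U$. We have
\[
[u,u'](x_2x_my_1)=u(x_2y_my_1)=x_1x_2y_m\ne0.
\]
So $U$ and $\bar U$ do occur, and the bracket is non-zero on $T=R_{2,2}$. This module is not a summand of $\gb^\C$. Its Young diagram has $m-1\ge3$ rows, so it does not occur in $U\otimes U$, nor by duality in $\bar U\otimes\bar U$. Proposition~\ref{p:quad} applies with $\{\alpha,\beta\}=\{\alpha_1,\alpha_{m-1}\}$.
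\end{proof}

\subsection{A quartic obstruction for $\su(2,1)$}

For $m=3$ the two simple roots are not orthogonal, and we use an obstruction of higher order. Put
\[
\rf^\C=R_{1,0}\oplus R_{0,1}\oplus R',\qquad R'=\bigoplus_{a,b\ge1,\ a+b\le4}R_{a,b}.
\]
For $u\in R_{1,0}$, $v\in R_{0,1}$ and $f\in R'$ define $[u,v]=uv$, $[u,f]=uf$ and $[v,f]=vf$, discarding terms with $a+b>4$. All other brackets are zero. The Jacobi identity follows from the commutativity of $R$. The Hermitian form induces a conjugation $\sigma$ of $R$ exchanging $R_{a,b}$ and $R_{b,a}$. We define the real form $\rf$ by $\sigma$ on $R_{1,0}\oplus R_{0,1}$ and by $-\sigma$ on $R'$. We call $a+b$ the \emph{level}, and indicate it by a superscript.

The next proposition completes the proof of Theorem~\ref{C}.

\begin{prop}
The symbol defined by $\lf=\su(2,1)\ltimes\rf$ is rigid, and $H^1_+\ne0$.
\end{prop}

\begin{proof}
The algebra $\g_-^\C$ is spanned by
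\[
X=x_2\p_{x_1}-y_1\p_{y_2},\qquad Y=x_3\p_{x_2}-y_2\p_{y_3},\qquad Z=[X,Y]=y_1\p_{y_3}-x_3\p_{x_1}.
\]
By (K1), $H^1_+(\g_-^\C,R')=0$, and $H^1_+\otimes\C$ is spanned by the cocycles $Y^*\otimes x_2$ and $X^*\otimes y_2$. They have degree $1$, and conjugation exchanges the lines that they span.

Take a geometry and a section $z$; after a translation we may suppose that $z$ is near $e$. Write $z=rg_-g_+$ with $r\in\exp\rf$, $g_-\in\exp\g_-$ and $g_+\in\exp\g_{\ge0}$, and replace $z$ by $zg_+^{-1}$. Then $\eta$ is $\rf$-valued and $\tau=0$ in \eqref{e:eta}. By Lemma~\ref{l:red}(1) we can arrange that
\[
\eta_1^{(1)}=h\,Y^*\otimes x_2+h'\,X^*\otimes y_2,
\]
where the functions $h$ and $h'$ have the same zeros.

Next we arrange, by induction on $j$, that $\eta^{(j)}$ has no component of degree less than $j$. If this holds at the lower levels, the quadratic terms of \eqref{e:eta} at level $j$ have degree at least $j$. So the lowest component of $\eta^{(j)}$, if its degree is less than $j$, is a cocycle. It is a coboundary since $j\ge2$. We remove it by $z\mapsto z\exp A$ with $A$ of level $j$, which does not affect the lower levels, and repeat.

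Now the derivative terms of \eqref{e:eta} vanish at level $j$ in degree $j$. So at each point $\gamma=\sum_j\eta^{(j)}_j$ has the property that $1+\gamma\colon\g_-^\C\to\lf^\C$ is a homomorphism of Lie algebras.

Suppose that $h\ne0$ at some point. Rescaling by the bigrading of $\rf^\C$, we may take $h=h'=1$. Modulo the ideal $\bigoplus_{b\ge2}R_{a,b}$ the homomorphism is
\[
X\mapsto X+F_1,\qquad Y\mapsto Y+x_2+F_2,\qquad Z\mapsto Z+F_3,
\]
where $F_i\in\bigoplus_{j=0}^3R_{j,1}$ and the $R_{0,1}$-component of $F_1$ is $y_2$. The relations $[X,Y]=Z$ and $[Y,Z]=0$ give the linear equations
\begin{equation}\label{e:F}
F_3=XF_2-(Y+x_2)F_1,\qquad (Y+x_2)F_3=ZF_2.
\end{equation}
Shift the $\gl(3)$-weights of $R_{j,1}$ by $-j(0,2,-1)$. Then multiplication by $x_2$ has the same weight as $Y$, so \eqref{e:F} splits into weight components. We keep the one containing $y_2$. In it the $R_{j,1}$-components of $F_1$ and $F_2$ have unshifted weights $(0,2j-1,-j)$ and $(1,2j-3,1-j)$. Therefore
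\[
F_1=y_2+a\,x_2y_3,\qquad F_2=b\,x_1y_2+c\,x_1x_2y_3
\]
for some constants $a,b,c$, and
\begin{gather*}
F_3=(a+b-1)x_2y_2-b\,x_1y_1-a\,x_3y_3+(c-a)x_2^2y_3,\\
ZF_2=-b\,x_3y_2+c\,x_2(x_1y_1-x_3y_3).
\end{gather*}
The $R_{3,1}$-component of the second equation in \eqref{e:F} gives $c=a$. Since $R$ is a domain, the $R_{2,1}$-component then gives
\[
(a+b-1)\,x_2y_2=(a+b)\,x_1y_1.
\]
This is impossible, as $x_1y_1$ and $x_2y_2$ are linearly independent in $R$. Hence $h=h'=0$ everywhere, and the geometry is flat by Lemma~\ref{l:red}(2).
\end{proof}

\section{Realization of quadratic cones}\label{s:cones}

The proof of Theorem~\ref{D} has three steps. We encode $\kappa$ in a linear condition on pairs of matrices, we construct a rigid symbol from a graph, and we combine the two.

\subsection{Pairs of matrices}

Let $w_i\colon B\to B_i$, $i=1,2$, be isomorphisms onto two copies of $B$. Consider the graded associative algebra
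\[
\cA=\K\oplus(B_1\oplus B_2)\oplus B',
\]
in which the only non-zero products of elements of positive degree are $w_1(b)w_2(b')=\kappa(b,b')$. It acts faithfully on the left module $W=\cA\oplus\cA^*$. Put
\[
S=\big\{(P_1,P_2)\in\sll(W)^2:\ [w_1(b),P_2]=[w_2(b),P_1]\ \text{for all}\ b\in B\big\}.
\]

\begin{lem}\label{l:pairs}
If $a_1,a_2\in\sll(W)$ satisfy $[a_1,P_2]=[a_2,P_1]$ for all $(P_1,P_2)\in S$, then $(a_1,a_2)=(w_1(b),w_2(b))$ for some $b\in B$.
\end{lem}

\begin{proof}
The space $S$ contains $(P,0)$ and $(0,P)$ for all traceless $P\in\End_\cA W$. So $a_i$ commutes with $\End_\cA W$. As $\cA$ is a direct summand of $W$, this implies $a_i\in\cA$. Being traceless, $a_i$ has no component of degree zero.

Let $\mathcal D$ be the $\cA$-bimodule with generators $p_1,p_2$ and relations $\rho_b=[w_1(b),p_2]-[w_2(b),p_1]$. Each $\psi\in\mathcal D^*$ defines a bimodule map
\[
F\colon\mathcal D\to\Hom(\cA,\cA^*)\subset\sll(W),\qquad \langle F(d)a,a'\rangle=\psi(a'da).
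\]
These maps separate the points of $\mathcal D$, and $(F(p_1),F(p_2))\in S$. Hence $[a_1,p_2]-[a_2,p_1]$ belongs to the sub-bimodule generated by the $\rho_b$ in the free bimodule.

In degree one this shows that $a_i=w_i(b)+z_i$ with $z_i\in B'$. In degree two it gives
\[
[z_1,p_2]-[z_2,p_1]=\sum_k\big(r_k\rho_{b_k}+\rho_{b_k}t_k\big),
\]
where $\{b_k\}$ is a basis of $B$ and $r_k,t_k\in B_1\oplus B_2$. The terms with a factor of degree one on each side of the generator must cancel. Thus $\sum r_k\otimes w_i(b_k)=\sum w_i(b_k)\otimes t_k$ for $i=1,2$. So $r_k,t_k\in B_1\cap B_2=0$, and $z_1=z_2=0$.
\end{proof}

Let $J$ act as $1$ on $\cA$ and as $-1$ on $\cA^*$. We fix a spanning family $(P^j_1,P^j_2)$, $1\le j\le r$, of $S$ which begins with $(J,0)$ and $(0,J)$.

\subsection{A rigid symbol associated with a graph}

Take a prime $\ell>2^{2r}$. Let $\Gamma$ be the bipartite graph with vertices $e_i,f_i$, $i\in\mathbb Z/\ell$, and edges $(e_i,f_{i+2^k})$, $0\le k<2r$. Each vertex has $2r\ge4$ neighbours. A sum $2^a+2^b$ modulo $\ell$ determines $\{a,b\}$, so two distinct vertices have at most one common neighbour. For $1\le j\le r$, the edges with $k\in\{2j-2,2j-1\}$ form a cycle $\Gamma_j$ through all vertices.

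Let $V'$ have the vertices as a basis, with $\deg e_i=0$ and $\deg f_i=-1$. We identify a pair $(e,f)$ with the matrix unit $e\mapsto f$. Let $\af$ be the span of the edges, let $\mathfrak d$ be the diagonal matrices, and put $N'=\gl(V')/(\af\oplus\mathfrak d)$.

\begin{lem}\label{l:graph}
We have $H^0_k(\af,N')=0$ for $k\ge0$, and $H^1_+(\af,N')=0$.
\end{lem}

\begin{proof}
Write $h_{vv'}$ for the coefficient of $v$ in $hv'$. For an edge $y=(e',f')$, a matrix $h$ of degree $0$ and a matrix $g$ of degree $1$, we have
\[
[h,y]=\sum_{f''}h_{f''f'}\,(e',f'')-\sum_{e''}h_{e'e''}\,(e'',f'),\qquad [g,y]_{e''e'}=g_{e''f'}.
\]
Suppose $[h,\af]\subset\af$. For $e''\ne e'$ choose $f'$ adjacent to $e'$ but not to $e''$; this gives $h_{e'e''}=0$. The same argument applies to the $f$'s, so $h\in\mathfrak d$. If $[g,\af]\subset\mathfrak d$, choosing $e'\ne e''$ adjacent to $f'$ gives $g_{e''f'}=0$. This proves the first assertion.

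A cocycle $h$ satisfies $[h(x),y]\equiv[h(y),x]$ for all edges $x=(e,f)$ and $y=(e',f')$.

Let $h$ have degree $2$. Given $x$, $e''$ and $f'$, choose $e'\ne e,e''$ adjacent to $f'$. The entry $e''e'$ of the identity gives $h(x)_{e''f'}=0$. So $h=0$.

Let $h$ have degree $1$, and take its values with zero diagonal. Given $x$, $e'$ and $e''\ne e,e'$, choose $f'\ne f$ adjacent to $e'$ but not to $e''$. The coefficient of $(e'',f')$ gives $h(x)_{e'e''}=0$. Symmetrically, $h(x)_{f''f'}=0$ for $f''\ne f$. To find the remaining entries, fix any vertices $e'$ and $f$. Let $e\ne e'$ run over the neighbours of $f$, and $f'\ne f$ over the neighbours of $e'$. Whenever $(e,f')$ is not an edge, its coefficient gives
\[
h(e,f)_{e'e}=-h(e',f')_{f'f}.
\]
Both ranges have at least three elements, and the edges between them form a matching. So the bipartite graph of the non-edges between them is connected, and the two sides have a common value $g_{e'f}$ independent of $e$ and $f'$. Then $h(x)\equiv[g,x]$ modulo $\mathfrak d$, and $h$ is a coboundary.
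\end{proof}

\subsection{The symbol and its geometries}

Put $V=V'\otimes W$, with $W$ in degree zero, and $L={\rm GL}(V)$. Then $L/L^0$ is a Grassmannian. Writing $\af$ also for $\af\otimes1$, we define
\[
\g_-=\g_{-1}=\af\oplus\langle Y_1,Y_2\rangle,\qquad Y_i=\sum_{j=1}^r\sum_{x\in\Gamma_j}x\otimes P^j_i.
\]
It lies in the graded subalgebra $\lf'=(\af\oplus\mathfrak d)\otimes\gl(W)$. Let $\cf$ be the two-dimensional space of maps which are scalar on $V_0$ and on $V_{-1}$. Clearly $\cf\subset\gb_0$.

\begin{lem}\label{l:cocycles}
Let $h\colon\g_-\to\lf'_0$ be linear with $[h(X),Y]-[h(Y),X]\in\g_-$ for all $X,Y\in\g_-$. Then there is $b\in B$ such that, modulo $\cf$, we have $h(\af)=0$ and $h(Y_i)=1\otimes w_i(b)$.
\end{lem}

\begin{proof}
An element of $\lf'_0$ is a family $(m_v)$ of elements of $\gl(W)$ indexed by the vertices. For $x=(e,f)$ it sends $x\otimes P$ to $x\otimes(m_fP-Pm_e)$. Call it \emph{balanced} if $m_v=t_v+a$, where the $t_v$ are scalars and $a\in\sll(W)$ is independent of $v$. It then acts by
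\[
x\otimes P\mapsto x\otimes\big(t_xP+[a,P]\big),\qquad t_x=t_f-t_e.
\]
We use two observations. If $t_xJ+[a,J]=\lambda J$, then $t_x=\lambda$, as is seen by multiplying by $J$ and taking the trace. If $t_x$ is constant on a connected subgraph containing all vertices, then $(t_v)\in\cf$.

By hypothesis, the $\af\otimes\sll(W)$-component of $[h(X),Y]-[h(Y),X]$ has the form $\lambda Y_1+\mu Y_2$. This element equals $\lambda J$ on the edges of $\Gamma_1$ and $\mu J$ on the edges of $\Gamma_2$.

For two distinct edges $x,x'$ the component is supported on these two edges, so it vanishes. Thus the traceless part of $h(x)$ agrees at the two ends of every edge $x'\ne x$. Hence $h(x)$ is balanced, say with data $t,a$.

Next take the pair $x,Y_1$ and look at the edges other than $x$. On $\Gamma_2$ we find $\mu=0$, and on $\Gamma_1$ we find $t_{x'}=\lambda$. Since $\Gamma_1$ stays connected when an edge is removed, we may subtract an element of $\cf$ from $h(x)$ and assume $t=0$. Then $\lambda=\mu=0$ for this pair, and likewise for the pair $x,Y_2$. So $a$ commutes with every $P_i^j$. Lemma~\ref{l:pairs} applied to $(a,0)$ gives $a=0$. The equation on the edge $x$ itself now says that the traceless part of $h(Y_i)$ agrees at the two ends of $x$. As $x$ is arbitrary, $h(Y_i)$ is balanced, say with data $t^i,a_i$.

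Finally take the pair $Y_1,Y_2$. We find $t^2_x=-\lambda$ on $\Gamma_1$ and $t^1_x=\mu$ on $\Gamma_2$. After subtracting elements of $\cf$ we have $t^1=t^2=0$ and $\lambda=\mu=0$. The equation becomes $[a_1,P_2^j]=[a_2,P_1^j]$ for all $j$, and Lemma~\ref{l:pairs} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{D}$]
As an $\af$-module, $\lf/\lf'$ is a sum of copies of $N'$. By Lemma~\ref{l:graph} it has no non-zero $\af$-invariants of non-negative degree, so $\gb\subset\lf'$. A cocycle of positive degree on $\g_-$ with values in $\lf/\lf'$ can be made to vanish on $\af$ by adding a coboundary. Its values on $Y_1,Y_2$ are then $\af$-invariant, and so are zero. Hence $H^1_+(\g_-,\lf/\lf')=0$, and the long exact sequence gives
\[
H^1_+=H^1_+(\g_-,\lf'/\gb).
\]
Apply Lemma~\ref{l:cocycles} to $\xi\otimes A$, where $A\in\gb_0$ and $\xi\in\g_-^*$ does not vanish on $\af$. It shows that $\gb_0=\cf$. Since $\lf'_1=0$, the same lemma yields $H^1_+=H^1_1\cong B$. The group $\bar G^0$ is algebraic with Lie algebra $\cf$, so it is reductive, and it preserves the grading. Therefore (C1) and (C2) hold.

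Consider a geometry and a section through a given adapted frame. By Lemma~\ref{l:red} we can make $z^*\omega$ take values in $\lf'$ without changing the class of $\chi_1$. By \eqref{e:eta} in degree $1$, the map $\eta=\eta_1$ satisfies the hypothesis of Lemma~\ref{l:cocycles}. Thus
\[
z^*\omega=\theta+\rho+\big(1\otimes w_1(b)\big)\theta^1+\big(1\otimes w_2(b)\big)\theta^2.
\]
Here $\rho$ is a $\cf$-valued form, $\theta^i$ is the coefficient of $Y_i$ in $\theta$, and the function $b$ is the class of $\chi_1$. The component of the Maurer--Cartan equation in $1\otimes B'$ is
\[
\kappa(b,b)\,\theta^1\wedge\theta^2=0.
\]
So every realized class satisfies $\kappa(b,b)=0$. If this forces $b=0$, the symbol is rigid by Lemma~\ref{l:red}(2).

Conversely, let $\kappa(b,b)=0$. Then $\af$ and the two elements $Y_i+1\otimes w_i(b)$ span an abelian subalgebra of $\gl(V)$. The local orbit of $o$ under the corresponding group is a geometry on which $\chi_1$ has class $b$ at the frame $e$. For $b\ne0$ it is not flat, by Lemma~\ref{l:flat}.
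\end{proof}

\end{document}
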